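\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Vol}{\operatorname{Vol}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The optimal logarithmic Brunn--Minkowski inequality]{The optimal form of the\\ logarithmic Brunn--Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
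We prove that exactly one monotone, linearly covariant geometric mean of convex bodies is consistent under bisection and satisfies the Brunn--Minkowski inequality for centered bodies. It is contained in the logarithmic mean, in general strictly. Every other such mean satisfying the Brunn--Minkowski inequality, consistent or not, converges to it under iteration.
\end{abstract}
\maketitle

\section{Introduction}

Let $\K^n$ be the class of convex bodies in $\R^n$ with the origin in their interior. A \emph{mean} assigns to all $n\geq1$ and $K,L\in\K^n$ a body $M(K,L)\in\K^n$ so that
\begin{enumerate}
\item[(M1)] $TM(K,L)\subseteq M(K',L')$ whenever $T:\R^n\to\R^{n'}$ is linear, $TK\subseteq K'$, and $TL\subseteq L'$;
\item[(M2)] $M([-a,b],[-a',b'])=[-\sqrt{aa'},\sqrt{bb'}]$ in dimension one.
\end{enumerate}
It is a \emph{Brunn--Minkowski mean} if also
\begin{enumerate}
\item[(M3)] $\Vol(M(K,L))^2\geq\Vol(K)\Vol(L)$ whenever $K$ and $L$ have centroid at the origin.
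\end{enumerate}
The logarithmic Brunn--Minkowski inequality, proved in \cite{OAI26} for origin-symmetric bodies and in \cite{LSX26} for centered bodies, says that the logarithmic mean $G(K,L)$ is a Brunn--Minkowski mean. We ask whether a smaller mean would do, and where the improvements end. A mean satisfies the \emph{bisection law} if the midpoint is the mean of the two quarter points:
\[
M\bigl(M(K,N),M(N,L)\bigr)=N\quad\text{for }N=M(K,L).
\]
Let $([K,L]_t)_{0\leq t\leq1}$ denote the largest path of convex bodies from $K$ to $L$ whose support function is log-convex in $t$ in every fixed direction (Definition~\ref{def:envelope}).

\begin{theorem}\label{thm:main}
The operation $[K,L]_{1/2}$ is a Brunn--Minkowski mean, and it is the only one that satisfies the bisection law. We have $[K,L]_{1/2}\subseteq G(K,L)$, and in every dimension $n\geq2$ the inclusion is strict for some origin-symmetric polytopes.
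\end{theorem}

\begin{theorem}\label{thm:universal}
Let $M$ be any Brunn--Minkowski mean, and let $K,L\in\K^n$.
\begin{enumerate}
\item[(i)] If a continuous path $(K_t)$ from $K$ to $L$ satisfies $M(K_r,K_s)\subseteq K_{(r+s)/2}$ for all $r<s$, then $[K,L]_t\subseteq K_t$ for all $t$.
\item[(ii)] For every $m\geq2$, the system
\begin{equation}\label{eq:chain}
K^m_0=K,\qquad K^m_m=L,\qquad K^m_j=M(K^m_{j-1},K^m_{j+1})\quad(0<j<m)
\end{equation}
has a solution. For any choice of solutions, the Hausdorff distance from $K^m_j$ to $[K,L]_{j/m}$ tends to zero as $m\to\infty$, uniformly in $j$.
\end{enumerate}
\end{theorem}

Both theorems also hold for means that are defined only on origin-symmetric bodies. We call this the \emph{symmetric setting} and treat it at the same time.

The volume inequality for $[K,L]_t$ comes from iterating the logarithmic inequality. The main work lies in the converse. Axiom (M3) determines a mean on products of dilated simplices, and (M1) transfers this information to zonotopes whose generators grow at exponential rates (Lemma~\ref{lem:products}). With many generators of lacunary lengths, such a zonotope stays inside a smooth moving body while one vertex follows a prescribed tangential velocity with almost no normal acceleration (Lemma~\ref{lem:lacunary}). A touching argument then gives a comparison principle (Proposition~\ref{prop:comparison}), which identifies the limit of \eqref{eq:chain}.

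As consequences, we obtain strict strengthenings of the logarithmic Brunn--Minkowski and Minkowski inequalities (Theorem~\ref{thm:volume}, Corollary~\ref{cor:minkowski}). We also show that every Brunn--Minkowski mean agrees with $G$ to second order at smooth bodies (Corollary~\ref{cor:local}). Thus, at smooth origin-symmetric bodies, all these inequalities have the same infinitesimal form, namely the centro-affine spectral gap $\lambda_{1,e}\geq n$ studied in \cite{KM22,HI26}.

\section{Background}

We refer to \cite{Sch14} for basic convex geometry. Write $B(x,\rho)$ for the closed Euclidean ball with center $x$ and radius $\rho$. The support function and Minkowski functional of $K\in\K^n$ are $h_K$ and $\norm{\cdot}_K$. For a compact set $Z$, put $\norm{Z}_K=\max_{z\in Z}\norm{z}_K$. A body is \emph{centered} if its centroid is the origin.

We use the metric
\[
d(K,L)=\max_{u\in\Sn}|\log h_K(u)-\log h_L(u)|,
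\]
which induces the Hausdorff topology on $\K^n$. Thus $d(K,L)\leq c$ means $e^{-c}K\subseteq L\subseteq e^cK$. Closed $d$-balls are compact by Blaschke's selection theorem.

For $0\leq t\leq1$, the \emph{logarithmic combination} of $K,L\in\K^n$ is
\[
G_t(K,L)=\{x:\ip{x}{u}\leq h_K(u)^{1-t}h_L(u)^t\text{ for all }u\neq0\},\qquad G=G_{1/2}.
\]
The operation $G$ is a mean. Applying (M1) and (M2) to $T=\ip{\cdot}{u}$ shows that every mean satisfies
\begin{equation}\label{eq:largest}
M(K,L)\subseteq G(K,L).
\end{equation}

A logarithmic combination of centered bodies need not be centered. As in \cite{LSX26}, we therefore use
\[
\Psi(K)=\min_{\xi\in\R^n}\int_Ke^{-\ip{\xi}{x}}\,dx.
\]
This functional is increasing under inclusion and homogeneous of degree $n$. It satisfies $\Psi(K)\leq\Vol(K)$, with equality for centered $K$ \cite[Lem.~2.3]{LSX26}. Letting $p\to0$ in \cite[Thms.~1.4, 1.5]{LSX26} gives, for all $K,L\in\K^n$,
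\begin{equation}\label{eq:logBM}
\Psi(G(K,L))^2\geq\Psi(K)\Psi(L),
\end{equation}
and, if $K$ is centered,
\begin{equation}\label{eq:logM}
\int_{\Sn}\log\frac{h_L}{h_K}\,d\overline V_K\geq\frac1n\log\frac{\Psi(L)}{\Vol(K)}.
\end{equation}
Here $d\overline V_K=h_K\,dS_K/(n\Vol(K))$ is the cone-volume probability measure. These results are stated for $n\geq2$; the case $n=1$ follows by taking products with $[-1,1]$. For origin-symmetric bodies, \eqref{eq:logBM} is \cite[Thm.~1.1]{OAI26}. Together with Saroglou's transfer theorem \cite{Sar16}, it yields
\begin{equation}\label{eq:measure}
\mu(G(K,L))^2\geq\mu(K)\mu(L)
\end{equation}
for origin-symmetric $K,L$ and every measure $\mu$ with an even log-concave density.

\section{Limits of iterated means}

\subsection{The log-convex envelope}

\begin{definition}\label{def:envelope}
A path $(P_t)_{0\leq t\leq1}$ in $\K^n$ is \emph{log-convex} if $t\mapsto\log h_{P_t}(u)$ is convex for every $u\neq0$. For $K,L\in\K^n$, let $[K,L]_t$ be the body with support function
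\[
H(u,t)=\sup\{h_{P_t}(u):(P_t)\text{ is log-convex},\ P_0\subseteq K,\ P_1\subseteq L\}.
\]
\end{definition}

\begin{lemma}\label{lem:envelope}
Put $K_t=[K,L]_t$ and $c=d(K,L)$. The path $(K_t)$ is log-convex, joins $K$ to $L$, and satisfies $K_t\subseteq G_t(K,L)$ and $d(K_r,K_s)\leq c|r-s|$. Moreover,
\begin{equation}\label{eq:composition}
[K_r,K_s]_t=K_{(1-t)r+ts}\qquad(0\leq r<s\leq1,\ 0\leq t\leq1).
\end{equation}
The operation $[K,L]_{1/2}$ is a mean that satisfies the bisection law. If $K$ and $L$ are origin-symmetric, so is $K_t$.
\end{lemma}

\begin{proof}
Every competitor satisfies $h_{P_t}\leq h_K^{1-t}h_L^t$, and the paths $e^{-ct}K$ and $e^{-c(1-t)}L$ are competitors. Hence $H$ is finite, positive for $u\neq0$, sublinear in $u$, and log-convex in $t$, with the required endpoint values. The convex function $\phi=\log H(u,\cdot)$ satisfies $\phi(t)\geq\phi(0)-ct$ and $\phi(t)\geq\phi(1)-c(1-t)$. All its difference quotients therefore lie in $[-c,c]$.

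For $r\leq t\leq s$, put $P_t=[K_r,K_s]_{(t-r)/(s-r)}$. The restriction of $(K_t)$ to $[r,s]$ is a competitor, so $K_t\subseteq P_t$, with equality at $r$ and $s$. Replace $K_t$ by $P_t$ on $[r,s]$. This can only raise the right derivative of $\phi$ at $r$ and lower its left derivative at $s$, so the new path is log-convex on $[0,1]$. Thus $P_t\subseteq K_t$, which proves \eqref{eq:composition} and the bisection law.

Let $T,K',L'$ be as in (M1). The function
\[
\max\{H(T^{\mathsf T}u,t),\ e^{-d(K',L')t}h_{K'}(u)\}
\]
is the support function of a competitor for $K',L'$. Hence $TK_t\subseteq[K',L']_t$. The choice $T=-I$ gives the assertion on symmetry. For intervals, the path $G_t(K,L)$ is log-convex, which gives (M2).
\end{proof}

\subsection{Zonotopes with exponential generators}

\begin{definition}
A \emph{test path} is a family of zonotopes
\[
Z_t=\sum_{j=0}^ke^{a_jt}[-\theta x_j,x_j]\qquad(t\in\R),
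\]
where $a_j\in\R$, the vectors $x_j\in\R^n$ are not all zero, and $\theta=1/N$ for an integer $N\geq1$. In the symmetric setting we allow only $\theta=1$.
\end{definition}

If $(Z_t)$ is a test path, then so is $(e^{\alpha+\beta t}Z_{t-t_0})$ for all real $\alpha,\beta,t_0$.

\begin{lemma}\label{lem:products}
Let $M$ be a Brunn--Minkowski mean and $(Z_t)$ a test path. For $K,L\in\K^n$ and $r<s$,
\[
\norm{Z_{(r+s)/2}}_{M(K,L)}^2\leq\norm{Z_r}_K\norm{Z_s}_L.
\]
\end{lemma}

\begin{proof}
After multiplying $Z_t$ by a suitable $e^{\alpha+\beta t}$, we may assume that both factors on the right equal one. Let $S\subseteq\R^N$ be a centered simplex, with $S=[-1,1]$ when $N=1$. Its vertices sum to zero, so some linear functional $\ell$ equals $1$ at one vertex and $-\theta$ at the others. Put
\[
Q_t=\prod_{j=0}^ke^{a_jt}S,\qquad T(y_0,\ldots,y_k)=\sum_{j=0}^k\ell(y_j)x_j.
\]
The bodies $Q_t$ are centered, $\log\Vol(Q_t)$ is affine in $t$, and $TQ_t=Z_t$.

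Using \eqref{eq:largest} with normals in a single factor, we obtain $M(Q_r,Q_s)\subseteq Q_{(r+s)/2}$. By (M3), this inclusion is an equality. Since $TQ_r\subseteq K$ and $TQ_s\subseteq L$, (M1) gives $Z_{(r+s)/2}\subseteq M(K,L)$.
\end{proof}

\begin{lemma}\label{lem:lacunary}
For every $R\geq1$ there is $\delta>0$ with the following property. Let $u\in\Sn$, and for $|t|\leq1/R$ let $P_t\in\K^n$ and $x(t)\in\R^n$ satisfy
\[
B(0,1/R)\cup B\bigl(x(t)-u/R,1/R\bigr)\subseteq P_t.
\]
Suppose that
\[
\norm{x}_{C^3}\leq R,\qquad\ip{x(0)}{u}\geq\frac1R,\qquad\frac{d^2}{dt^2}\Big|_{t=0}\log\ip{x(t)}{u}\geq\frac1R.
\]
Then there is a test path with $x(0)\in Z_0$ and $Z_t\subseteq\operatorname{int}P_t$ for $0<|t|\leq\delta$. If all $P_t$ are origin-symmetric, we may take $\theta=1$.
\end{lemma}

\begin{proof}
All constants below, including those in the error terms, depend only on $R$. After multiplying $P_t$ and $x(t)$ by a suitable $e^{\alpha+\beta t}$, we may assume that
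\begin{equation}\label{eq:curve}
x(t)=\bar x+tw+O(t^2),\qquad\ip{x(t)}{u}\geq1+\gamma t^2-O(|t|^3),
\end{equation}
where $\gamma>0$, $\ip{\bar x}{u}=1$, $\ip{w}{u}=0$, and $|\bar x|,|w|\leq C$. The rescaled bodies contain $B(0,\rho)$ and $B(x(t)-\rho u,\rho)$ for some $\rho>0$. In particular,
\begin{equation}\label{eq:ball}
|y|^2+2\rho\ip{y}{u}<0\quad\Longrightarrow\quad x(t)+y\in\operatorname{int}P_t.
\end{equation}

Put $A=16C^2/\rho$ and fix an integer $k>A/\gamma$. For $1\leq j\leq k$, define
\[
\sigma_j=2^{-j}\sigma,\qquad p_j=A\sigma_j^2,\qquad x_j=p_j\bar x+\sigma_jw,\qquad b_j=\frac1{k\sigma_j},
\]
where $\sigma>0$ is so small that
\begin{equation}\label{eq:small}
\sum_{j=1}^kp_j\leq\min\Bigl\{1,\frac{\rho}{8C^2}\Bigr\},\qquad C\sum_{j=1}^k(p_j+\sigma_j)\leq\frac\rho8.
\end{equation}
Complete the data by
\[
x_0=\bar x-\sum_{j=1}^kx_j,\qquad p_0=1-\sum_{j=1}^kp_j,\qquad b_0=0,\qquad a_j=b_j-\sum_{i=0}^kp_ib_i\quad(0\leq j\leq k).
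\]
Then $(p_j)$ is a probability vector with $p_j=\ip{x_j}{u}$, and
\begin{equation}\label{eq:moments}
\sum_{j=0}^kx_j=\bar x,\qquad\sum_{j=0}^ka_jx_j=w,\qquad\sum_{j=0}^kp_ja_j^2\leq\sum_{j=0}^kp_jb_j^2=\frac Ak<\gamma.
\end{equation}
Take $\theta=1$ if the $P_t$ are origin-symmetric, and $\theta=1/N\leq\rho/(2C)$ otherwise. The resulting zonotope $Z_t$ is the convex hull of the points
\[
z_J(t)=\sum_{j\notin J}e^{a_jt}x_j-\theta\sum_{j\in J}e^{a_jt}x_j,\qquad J\subseteq\{0,\ldots,k\},
\]
and $z_\varnothing(0)=\bar x$. We show that each $z_J(t)$ is interior to $P_t$ for small $t\neq0$.

First let $J=\varnothing$ and $y=z_\varnothing(t)-x(t)$. By \eqref{eq:curve} and \eqref{eq:moments},
\[
|y|=O(t^2),\qquad\ip{y}{u}\leq-\frac\gamma2t^2+O(|t|^3).
\]
Hence \eqref{eq:ball} applies for small $t\neq0$.

Next let $J\neq\varnothing$ and $0\notin J$. Put $p_J=\sum_{j\in J}p_j$ and $\sigma_J=\sum_{j\in J}\sigma_j$. Lacunarity gives an estimate that does not depend on $k$:
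\[
\sigma_J^2\leq4\max_{j\in J}\sigma_j^2\leq\frac{4p_J}{A}.
\]
Together with \eqref{eq:small}, it yields
\[
(1+\theta)|p_J\bar x+\sigma_Jw|^2\leq4C^2(p_J^2+\sigma_J^2)\leq\frac32\rho p_J.
\]
Thus $y=z_J(0)-\bar x=-(1+\theta)(p_J\bar x+\sigma_Jw)$ satisfies $|y|^2+2\rho\ip{y}{u}\leq-\rho p_k/2$. Since $z_J(t)-x(t)=y+O(|t|)$, \eqref{eq:ball} applies again for small $t$.

Finally, let $0\in J$. In the symmetric case, $-z_J(t)$ is one of the points already treated. Otherwise,
\[
|z_J(0)|=\Bigl|-\theta\bar x+(1+\theta)\sum_{j\notin J}x_j\Bigr|\leq\frac{3\rho}{4}
\]
by \eqref{eq:small}, so $z_J(t)$ is interior to $B(0,\rho)$ for small $t$.
\end{proof}

\subsection{Comparison and convergence}

\begin{proposition}\label{prop:comparison}
Let $(K_t)_{0\leq t\leq1}$ be a continuous path in $\K^n$ from $K$ to $L$. Suppose that $t\mapsto\log\norm{Z_t}_{K_t}$ is convex for every test path $(Z_t)$. Then $[K,L]_t\subseteq K_t$ for all $t$.
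\end{proposition}

\begin{proof}
Let $H$ be as in Definition~\ref{def:envelope} and let $c=d(K,L)$. Extend $H$ by $e^{-ct}h_K(u)$ for $t<0$ and by $e^{c(t-1)}h_L(u)$ for $t>1$. By Lemma~\ref{lem:envelope}, it is log-convex in $t$ on $\R$. For small $\varepsilon>0$, let $\varphi_\varepsilon$ be a smooth probability density on $\R^{n\times n}\times\R$ supported within distance $\varepsilon$ of $(I,0)$, and put
\[
H_\varepsilon(u,t)=e^{\varepsilon t^2}\Bigl(\varepsilon|u|+\int H(Xu,t-s)\varphi_\varepsilon(X,s)\,dX\,ds\Bigr).
\]
This function is sublinear in $u$, and it is even in the symmetric setting. It is smooth for $u\neq0$. Indeed, near $u_0\neq0$ we can write $u=Y(u)u_0$ with $Y(u)$ invertible and smooth in $u$, and a change of variables moves all dependence of the integrand on $(u,t)$ into $\varphi_\varepsilon$ and a Jacobian. Sums and integrals of log-convex functions are log-convex, so
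\begin{equation}\label{eq:strict}
\partial_t^2\log H_\varepsilon\geq2\varepsilon.
\end{equation}
Moreover, $H_\varepsilon\to H$ uniformly on $\Sn\times[0,1]$.

Suppose that $H(u,t)>h_{K_t}(u)$ somewhere. The two sides agree for $t=0,1$. For small $\varepsilon$, the maximum $\kappa$ of $H_\varepsilon(u,t)/h_{K_t}(u)$ on $\Sn\times[0,1]$ is therefore attained at a point $(u_0,t_0)$ with $0<t_0<1$. Let $P_t$ have support function $H_\varepsilon(\cdot,t)/\kappa$, and put $x(t)=\nabla h_{P_t}(u_0)$. Then
\[
P_t\subseteq K_t,\qquad\ip{x(t)}{u_0}=h_{P_t}(u_0),\qquad x(t_0)\in\partial K_{t_0}.
\]
The ball of radius $\rho=\varepsilon/\kappa$ is a Minkowski summand of $P_t$, so $P_t$ contains $B(x(t)-\rho u_0,\rho)$. It also contains $B(0,\rho)$.

By \eqref{eq:strict}, Lemma~\ref{lem:lacunary} applies at time $t_0$ for sufficiently large $R$. It gives a test path with
\[
\norm{Z_{t_0}}_{K_{t_0}}\geq1,\qquad\norm{Z_{t_0\pm\delta}}_{K_{t_0\pm\delta}}<1.
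\]
This contradicts the assumed convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
(i) By Lemma~\ref{lem:products}, the continuous function $t\mapsto\log\norm{Z_t}_{K_t}$ is midpoint convex for every test path. Hence Proposition~\ref{prop:comparison} applies.

(ii) Put $c=d(K,L)$, and choose an admissible $\theta$ with $-\theta K\subseteq K$ and $-\theta L\subseteq L$. For $a,b>0$, we have
\[
M(aK,bK)=\sqrt{ab}\,K.
\]
One inclusion follows from \eqref{eq:largest}. The other follows from Lemma~\ref{lem:products} for the segments $a^{1-t}b^t[-\theta x,x]$ with $0\neq x\in K$.

The tuples of convex bodies $(K_j)_{j=0}^m$ with $K_0=K$, $K_m=L$, and
\[
e^{-cj/m}K\subseteq K_j\subseteq e^{cj/m}K
\]
form a complete lattice under inclusion. By (M1) and the preceding identity, replacing every interior $K_j$ by $M(K_{j-1},K_{j+1})$ is an order-preserving map of this lattice into itself. Tarski's fixed point theorem \cite{Tar55} gives a solution of \eqref{eq:chain}.

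Now let $(K^m_j)$ be any solution. By \eqref{eq:largest} and Lemma~\ref{lem:products}, the sequences
\begin{equation}\label{eq:sequences}
j\mapsto\log h_{K^m_j}(u)\qquad\text{and}\qquad j\mapsto\log\norm{Z_{j/m}}_{K^m_j}
\end{equation}
are convex for every $u\neq0$ and every test path. Taking $Z_t=e^{-ct}[-\theta x,x]$ with $0\neq x\in K$ gives $e^{-cj/m}K\subseteq K^m_j$. In the same way, $e^{-c(1-j/m)}L\subseteq K^m_j$. All increments of the first sequence in \eqref{eq:sequences} therefore lie in $[-c/m,c/m]$, that is,
\[
d(K^m_j,K^m_{j+1})\leq\frac cm.
\]

By compactness of $d$-balls and the Arzel\`a--Ascoli argument, every subsequence of the paths $t\mapsto K^m_{\lfloor mt\rfloor}$ has a further subsequence that converges uniformly to a Lipschitz path $(K_t)$ from $K$ to $L$. Both convexity properties in \eqref{eq:sequences} pass to the limit. The first gives $K_t\subseteq[K,L]_t$ by definition. The second gives $[K,L]_t\subseteq K_t$ by Proposition~\ref{prop:comparison}. Thus the whole sequence converges uniformly to $([K,L]_t)$.
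\end{proof}

\section{Strengthened volume inequalities}

\begin{theorem}\label{thm:volume}
For $K,L\in\K^n$, the function $t\mapsto\log\Psi([K,L]_t)$ is concave. In particular, centered convex bodies satisfy
\begin{equation}\label{eq:strong}
\Vol(G_t(K,L))\geq\Vol([K,L]_t)\geq\Vol(K)^{1-t}\Vol(L)^t\qquad(0\leq t\leq1).
\end{equation}
If $K,L$ are origin-symmetric and $\mu$ has an even log-concave density, then $t\mapsto\mu([K,L]_t)$ is log-concave.
\end{theorem}

\begin{proof}
By \eqref{eq:logBM}, $G$ is a Brunn--Minkowski mean, and $j\mapsto\log\Psi(K^m_j)$ is concave for every solution of \eqref{eq:chain} with $M=G$. Monotonicity and homogeneity show that $\log\Psi$ is $n$-Lipschitz with respect to $d$. Theorem~\ref{thm:universal}(ii) now gives the first assertion. Since $\Psi\leq\Vol$, with equality at centered endpoints, \eqref{eq:strong} follows.

An even log-concave density is nonincreasing along rays from the origin, so $\mu(aP)\leq a^n\mu(P)$ for $a\geq1$. The same argument therefore applies to $\mu$, with \eqref{eq:measure} in place of \eqref{eq:logBM}.
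\end{proof}

\begin{lemma}\label{lem:example}
Let
\[
K=\bigl\{x\in\R^2:|x_1|\leq2,\ |x_2|\leq\tfrac12,\ |x_1+x_2|\leq\tfrac85\bigr\},\qquad L=\bigl[-\tfrac12,\tfrac12\bigr]\times[-2,2].
\]
Then $G(K,L)=[-1,1]^2$, whereas $x_1+x_2\leq(36/5)^{1/3}<2$ on $[K,L]_{1/2}$.
\end{lemma}

\begin{proof}
The coordinate normals give $G(K,L)\subseteq[-1,1]^2$. Up to sign, every $u\in\R^2$ has one of the following forms with $\alpha,\beta\geq0$. The lower bounds for $h_K$ come from the points $(2,-\frac25)$, $(\frac{11}{10},\frac12)$, and $(2,-\frac12)$ of $K$.
\[
\begin{array}{c|c|c}
u&h_K(u)\geq&h_L(u)=\\ \hline
(\alpha+\beta,\beta)&2\alpha+8\beta/5&\alpha/2+5\beta/2\\
(\beta,\alpha+\beta)&\alpha/2+8\beta/5&2\alpha+5\beta/2\\
(\alpha,-\beta)&2\alpha+\beta/2&\alpha/2+2\beta
\end{array}
\]
In each row, the Cauchy--Schwarz inequality gives $h_K(u)h_L(u)\geq(|u_1|+|u_2|)^2$. Thus $G(K,L)=[-1,1]^2$.

Put $v=(1,1)$. The bounds in the coordinate directions give $H(v,\frac34)\leq2^{-1/2}+2^{1/2}=3/\sqrt2$. By log-convexity,
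\[
H(v,\tfrac12)^3\leq H(v,0)\,H(v,\tfrac34)^2\leq\frac85\cdot\frac92=\frac{36}5.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:envelope} and Theorem~\ref{thm:volume}, $[K,L]_{1/2}$ is a Brunn--Minkowski mean that satisfies the bisection law and is contained in $G(K,L)$. Axiom (M1) and the Cauchy--Schwarz inequality give, respectively,
\begin{equation}\label{eq:product}
\begin{aligned}
{}[K\times K',L\times L']_{1/2}&\subseteq[K,L]_{1/2}\times[K',L']_{1/2},\\
G(K\times K',L\times L')&\supseteq G(K,L)\times G(K',L').
\end{aligned}
\end{equation}
Taking products of the bodies in Lemma~\ref{lem:example} with a cube proves strictness for every $n\geq2$.

Conversely, let $M$ be a Brunn--Minkowski mean that satisfies the bisection law. Given a solution of \eqref{eq:chain}, insert $M(K^m_j,K^m_{j+1})$ between each two consecutive terms. The bisection law for the pairs $(K^m_{j-1},K^m_{j+1})$ shows that the result solves \eqref{eq:chain} with $2m$ in place of $m$. Starting from $K,M(K,L),L$, we obtain solutions for $m=2,4,8,\ldots$ whose middle term is always $M(K,L)$. Theorem~\ref{thm:universal}(ii) gives $M(K,L)=[K,L]_{1/2}$.
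\end{proof}

By \eqref{eq:product}, for Cartesian powers of the bodies in Lemma~\ref{lem:example}, the first inequality in \eqref{eq:strong} at $t=\frac12$ is strict by a factor exponential in the dimension.

\begin{corollary}\label{cor:minkowski}
For centered $K,L\in\K^n$, put
\[
\ell_{K,L}(u)=\inf_{0<t\leq1}\frac1t\log\frac{h_{[K,L]_t}(u)}{h_K(u)}.
\]
Then
\[
\int_{\Sn}\log\frac{h_L}{h_K}\,d\overline V_K\geq\int_{\Sn}\ell_{K,L}\,d\overline V_K\geq\frac1n\log\frac{\Vol(L)}{\Vol(K)},
\]
and the first inequality can be strict.
\end{corollary}

\begin{proof}
The choice $t=1$ gives the first inequality. By Lemma~\ref{lem:envelope}, the quotients are uniformly bounded and decrease to $\ell_{K,L}$ as $t\downarrow0$. Apply \eqref{eq:logM} to $K$ and $[K,L]_t$, use Theorem~\ref{thm:volume}, divide by $t$, and let $t\downarrow0$. This gives the second inequality. In Lemma~\ref{lem:example}, the vector $v=(1,1)$ is normal to an edge of $K$, and the choice $t=\frac12$ gives $\ell_{K,L}(v)<2\log\frac54=\log(h_L(v)/h_K(v))$.
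\end{proof}

\section{Local rigidity of Brunn--Minkowski means}

The last result requires no consistency assumption on the mean.

\begin{corollary}\label{cor:local}
Let $M$ be a Brunn--Minkowski mean, let $K\in\K^n$ be of class $C^\infty_+$, and let $f\in C^\infty(\Sn)$, with $f$ even in the symmetric setting. For small $|t|$, define $K_t$ by $h_{K_t}=h_Ke^{tf}$ on $\Sn$. Then $G(K_{-t},K_t)=K$, and
\[
d\bigl(M(K_{-t},K_t),K\bigr)=o(t^2)\qquad(t\downarrow0).
\]
\end{corollary}

\begin{proof}
The first identity is immediate, and \eqref{eq:largest} gives $M(K_{-t},K_t)\subseteq K$. Fix $\gamma>0$ and put $P_t=e^{\gamma t^2}K_t$. For small $|t|$, the principal radii of curvature of $P_t$ are bounded below, so a fixed ball is a Minkowski summand of $P_t$. Lemma~\ref{lem:lacunary} applies to the curves $x(t)=\nabla h_{P_t}(u)$ with one constant $R$ for all $u\in\Sn$. Hence there is $\delta>0$ such that every $x\in\partial K$ belongs to $Z_0$ for a test path with $Z_{\pm t}\subseteq P_{\pm t}$ for $0<t\leq\delta$. By Lemma~\ref{lem:products},
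\[
e^{-\gamma t^2}K\subseteq M(K_{-t},K_t)\qquad(0<t\leq\delta).
\]
Since $\gamma$ is arbitrary, the claim follows.
\end{proof}

For origin-symmetric $K$ and even $f$, the second-order expansion of (M3) is therefore
\[
\frac{d^2}{dt^2}\Big|_{t=0}\log\Vol(K_t)\leq0,
\]
whichever Brunn--Minkowski mean is used. For $n\geq2$, its validity for all even $f$ is the inequality $\lambda_{1,e}(K)\geq n$; see \cite{KM22,HI26}.

\begin{remark}
The optimality proved here has two limits. First, we do not prove that every Brunn--Minkowski mean contains $[K,L]_{1/2}$. Without the bisection law or the path hypothesis in Theorem~\ref{thm:universal}(i), we determine only the limit of its iterates and its second-order behavior. Second, the number of generators in Lemma~\ref{lem:lacunary} is unbounded, so the argument uses (M3) in arbitrarily high dimensions even when $K$ and $L$ are planar.
\end{remark}

The logarithmic Brunn--Minkowski inequality was conjectured by B\"or\"oczky, Lutwak, Yang, and Zhang, who settled the symmetric planar case \cite{BLYZ12}. Kolesnikov and Milman developed its spectral formulation \cite{KM22}, and Putterman proved the equivalence of the local and global forms \cite{Put21}. Hu and Ivaki proved continuity of the spectral gap at polytopes \cite{HI26}. The theorems of OpenAI \cite{OAI26} and of Liu, Sun, and Xiong \cite{LSX26} are the input to Theorem~\ref{thm:volume}, and we give no new proof of them. They are not used in Theorem~\ref{thm:universal} or Corollary~\ref{cor:local}.

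Operations on convex sets were characterized through covariance by Gardner, Hug, and Weil \cite{GHW13}, and geometric means of convex bodies were studied axiomatically by V.~Milman and Rotem \cite{MR17}. For unit balls of complex norms, complex interpolation satisfies the analogue of \eqref{eq:composition}. Its volume is log-concave, as Cordero-Erausquin \cite{CE02} deduced from a theorem of Berndtsson \cite{Ber98}. Cordero-Erausquin and Klartag investigated real counterparts \cite{CK12}. Theorem~\ref{thm:main} identifies the only real counterpart that satisfies (M1)--(M3) and the bisection law.

Several of our tools are classical. Definition~\ref{def:envelope} is a Perron envelope for a separate convexity condition, of the kind considered in \cite{AH86}. Testing an interpolation method by linear images of fixed couples is the orbit construction of Aronszajn and Gagliardo \cite{AG65}, and the symmetric test paths are finite versions of the sums in the method of Gustavsson and Peetre \cite{GP77}. The deduction of convergence from monotonicity and comparison follows the pattern of Barles and Souganidis \cite{BS91}.

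\end{document}
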